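\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Isomorphism problems for cyclic orbifolds of lattice VOAs]{Isomorphism problems for cyclic orbifolds of lattice vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be an isometry of an even lattice $L$ whose nontrivial powers are all fixed-point free. We find all isomorphisms among the orbifolds $V_L^{\hat g}$, with no restriction on the rank, the roots or the order. The orbifold determines $L$ and the conjugacy class of $\langle g\rangle$, with exactly ten exceptions, all in rank $16$. One is the known isomorphism $V_{E_8^2}^+\cong V_{D_{16}^+}^+$. Each of the other nine identifies an orbifold of order $2$ with one of order $4$. We also decide when $V_L^{\hat g}$ is a lattice vertex operator algebra.
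\end{abstract}

\maketitle

\section*{Introduction}
A fixed-point free isometry $g$ of an even lattice $L$ lifts to an automorphism $\hat g$ of the lattice vertex operator algebra (VOA) $V_L$, uniquely up to conjugacy. The fixed-point subVOA $V_L^{\hat g}$ is called an orbifold. For $g=-1$ it is the VOA $V_L^+$ used in the construction of the moonshine VOA (\cite{FLM}).

Shimakura proved that $V_L^+\cong V_N^+$ holds exactly when $L\cong N$ or $\{L,N\}=\{E_8^2,D_{16}^+\}$, and he decided when $V_L^+\cong V_N$ (\cite{Sh12}). For rootless $L$, the automorphisms of $V_L^{\hat g}$ were later studied by Lam and Shimakura when $g$ has odd prime order (\cite{LS}), and by Chen and Lam when all nontrivial powers of $g$ are fixed-point free (\cite{CL}). Recently Kondo solved the isomorphism problem for the lattices obtained by Constructions A and B from codes over $\F_p$, $p$ odd, as the expected lattice analogue of a classification of the orbifolds of order $p$ (\cite{Ko2}). To our knowledge, that classification has not been carried out for any order greater than $2$.

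\medskip

Here we carry it out for all orders at once, allowing the two isometries to have different orders. We call $(L,g)$ a \emph{cyclotomic pair} of order $m\ge2$ if the minimal polynomial of $g$ is the $m$-th cyclotomic polynomial. This says that all nontrivial powers of $g$ are fixed-point free, so it includes every fixed-point free isometry of prime order. Two pairs are \emph{equivalent}, written $(L,g)\sim(N,h)$, if some isometry $L\to N$ carries $\langle g\rangle$ to $\langle h\rangle$.

Our answers (Theorems \ref{Main} and \ref{Main2}) are shown in Table \ref{T1}, where $W(L)$ is the Weyl group of $L$ and $\rho$ is a Weyl vector. In particular, there is no exception between two orbifolds of order at least $3$. The nine new isomorphisms are listed in Table \ref{T2}. The lattices $\Lambda_j$ there are the Barnes--Wall lattice $\Lambda_4$ and five related lattices of rank $16$, and a half lattice is a certain sublattice of index $2$ in one of them (Section 1.1). If $g$ is only assumed to be fixed-point free, then there are exceptions in all large ranks (Remark \ref{Rfpf}).

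\begin{table}[ht]
\caption{Answers for cyclotomic pairs}\label{T1}
\begin{tabular}{|c|c|}
\hline
Problem & Answer\\ \hline\hline
$V_L^{\hat g}\cong V_N^{\hat h}$ & $(L,g)\sim(N,h)$, or a column of Table \ref{T2},\\
 & or $g=h=-1$ and $\{L,N\}=\{E_8^2,D_{16}^+\}$\\ \hline
$V_L^{\hat g}\cong V_N$ & $g\in W(L)$ and $N\cong\{y\in L\mid (y,\rho)\in m\Z\}$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The isomorphisms $V_L^+\cong V_N^{\hat h}$. Here $h^2=-1$, $h$ is trivial on $N^*/N$, and $L$ is the unique half lattice with the given root system.}\label{T2}
\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
$N$ & $D_{16}^+$ & $E_8^2$ & $E_8^2$ & $\Lambda_1$ & $\Lambda_1$ & $\Lambda_2$ & $\Lambda_2$ & $\Lambda_3$ & $\Lambda_4$\\ \hline
$h\in W(N)$ & yes & yes & no & yes & no & yes & no & no & no\\ \hline
$L(2)$ & $E_7D_8A_1$ & $D_{10}D_6$ & $A_{15}$ & $D_6D_4^2A_1^2$ & $A_7^2$ & $D_4A_1^{12}$ & $A_3^4$ & $A_1^8$ & $\emptyset$\\ \hline
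\end{tabular}
\end{table}

\medskip

The proof starts as in \cite{Sh12}, by viewing $V_N$ as a module for $U=V_L^{\hat g}$. The eigenspaces of $\hat g$ and of $\hat h$ form two cyclic groups $A$ and $B$ of simple current $U$-modules. Let $e$ be the order of the pairing between them.

(i): If $e=1$, then $V_L$ and $V_N$ lie in a common lattice VOA. Theorems of Springer and Steinberg, applied to its automorphism group, give $(L,g)\sim(N,h)$. No codes are needed.

(ii): Suppose that $e>1$ and $eA=eB$. Then the rank is at most $24$. For prime order and $L$ not unimodular, two automorphisms of $U$ coming from the tori of $V_L$ and $V_N$ move $A$ to $B$. For composite order we combine further automorphisms with a study of a few small lattices. Only Shimakura's exception occurs.

(iii): Suppose that $e>1$ and $eA\ne eB$. Then $e=2$ and the rank is $16$. This case produces Table \ref{T2}.

\section{Preliminaries}
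This section fixes the notation and collects the known results that we use.

\subsection{Lattices}
Lattices are positive-definite; see \cite{CS} for standard facts. For an even lattice $L$ of rank $n$, let $\D(L)=L^*/L$ be its discriminant form and $L(2)$ its root system. Set $H(L)=O(L)/W(L)$; this group acts on $\D(L)$. For $g\in O(L)$, let $\rk(g)$ be the dimension of the fixed space of an element of $gW(L)$ that preserves a Weyl chamber. Thus $\rk(g)=n$ if and only if $g\in W(L)$.

Let $(L,g)$ be cyclotomic of order $m$. Then $L$ is a $\Z[\zeta_m]$-module and $\langle g\rangle$ permutes its nonzero vectors freely. We have $\det(1-g)=p^{n/\varphi(m)}$ if $m$ is a power of a prime $p$, and $\det(1-g)=1$ otherwise. An element of prime order in $\langle g\rangle$ preserves each component of $L(2)$. Hence the components have type $A_2$, $D_4$, $E_6$ or $E_8$ if $3\mid m$, and type $A_4$ or $E_8$ if $5\mid m$.

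The eigenspaces of $g$ are Galois conjugate, so no root is orthogonal to one of them. Hence $g$ is a regular element of the coset $gW(L)$, and Springer's conjugacy theorem applies.

\begin{lem}[{\cite[Theorems 4.2 and 6.4]{Sp}}]\label{LSp}
Cyclotomic isometries of $L$ with the same order and the same image in $H(L)$ are conjugate under $W(L)$.
\end{lem}

Let $\Lambda_0$ stand for either of $E_8^2$ and $D_{16}^+$, and set
$$\Lambda_1=D_8^2+\Z(\tfrac12,\dots,\tfrac12),\qquad \Lambda_2=\{(y_i)\in (D_4^*)^4\mid y_1\equiv\dots\equiv y_4 \bmod D_4\}.$$
Let $\Lambda_3$ and $\Lambda_4$ be obtained from the Reed--Muller code $RM(1,4)$ by Constructions A and B. Then $\Lambda_4$ is the Barnes--Wall lattice. Its isometry group is $2^{1+8}_+.\Omega_8^+(2)$, where $2^{1+8}_+$ is the kernel of the action on $\D(\Lambda_4)$. The next lemma is established in cases (iii) and (iv) of the proof in \cite[Section 3.2]{Sh12}.

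\begin{lem}\label{LSh}
Let $L$ be an even lattice of rank $n$ such that $\sqrt2L^*$ is even.
\begin{enumerate}
\item If $n=8$, then $L$ is one of $E_8$, $D_8$, $D_4^2$, $\sqrt2E_8$ and the lattice obtained from $A_1^8$ by adding the all-one glue word. These have different determinants.
\item $L\cong\Lambda_j$ if and only if $n=16$, $\det L=4^j$ and $|L(2)|=2^{9-j}-32$.
\end{enumerate}
\end{lem}

A character $y\mapsto\exp(2\pi\sqrt{-1}(v,y))$ of $\Lambda_j$ is called \emph{odd} if $2v\in\Lambda_j$ and $(v,v)\notin\Z$. Its kernel $L$ has index $2$ and satisfies $2L^*\subset L$, and $\sqrt2L^*$ is not even. We call $L$ a \emph{half lattice} if it contains exactly half of the roots of $\Lambda_j$.

\subsection{Lattice VOAs}
We refer to \cite{FLM,DN} for $V_L$ and its automorphisms. The Lie algebra $\g=(V_L)_1$ is reductive with Cartan subalgebra $\h=\C\otimes L$, and $L$ is the set of weights of $\h$ on $V_L$. The identity component $G$ of $\Aut(V_L)$ has Weyl group $W(L)$ and maximal torus $T=\Hom(L,\C^\times)$. This torus is the pointwise stabilizer of $\h$ and consists of the maps $\sigma_v=\exp(2\pi\sqrt{-1}v_0)$, $v\in\h$. A \emph{lift} $\hat g$ of $g\in O(L)$ is any automorphism that acts on $\h$ as $g$.

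\begin{lem}\label{Llift}
Let $g\in O(L)$ be fixed-point free of order $m$.
\begin{enumerate}
\item The lifts of $g$ are conjugate under $T$ and have order $m$.
\item The Lie algebra $(V_L^{\hat g})_1$ has rank $\rk(g)$.
\item If $g$ is cyclotomic and $\zeta^m=1$, then the $\zeta$-eigenspace of $\hat g$ on $\g$ has dimension $|L(2)|/m+n/\varphi(m)$ if $\zeta$ is primitive, and $|L(2)|/m$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
The lifts are conjugate because $1-g$ is surjective on $T$; for the order see \cite[Section 2.3]{LS}. The rank of the fixed subalgebra of a finite order automorphism depends only on its outer class (\cite{St}), which gives (2). Part (3) holds since $\langle g\rangle$ acts freely on $L(2)$.
\end{proof}

The following argument is the usual one for Cartan subspaces (cf.\ \cite{Vi}).

\begin{lem}\label{LCartan}
Let $\psi\in\Aut(V_L)$ be a lift of a cyclotomic isometry with respect to each of two Cartan subalgebras $\h$ and $\h'$. Then $\h$ and $\h'$ are conjugate under the connected subgroup $G_0$ of $G$ with Lie algebra $\g^\psi$. In particular, the two pairs are equivalent.
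\end{lem}
\begin{proof}
Let $m$ be the order of $\psi$, and write $\g(\zeta_m)$, $\h(\zeta_m)$ for the eigenspaces. There is a regular element $x\in\h(\zeta_m)$. From $\g=\h\oplus[\g,x]$ we get $\g(\zeta_m)=\h(\zeta_m)\oplus[\g^\psi,x]$. Hence the $G_0$-conjugates of the regular elements of $\h(\zeta_m)$ contain a dense open subset of $\g(\zeta_m)$. The same is true for $\h'$. So a regular element of $\h$ is $G_0$-conjugate to one of $\h'$, and we take centralizers.
\end{proof}

\subsection{Orbifolds and simple currents}
Let $(L,g)$ be cyclotomic of order $m$ and set $U=V_L^{\hat g}$. This VOA is strongly rational, and every irreducible module occurs in a $\hat z$-twisted $V_L$-module for some $z\in\langle g\rangle$ (\cite{Mi,CM,DRX}). In particular, all irreducible modules other than $U$ have positive lowest weight.

The classes $\gamma$ of simple currents $U^\gamma$ form an abelian group $\Delta(U)$. The lowest weight modulo $\Z$ is a quadratic form $q$ on it, with bilinear form $(\cdot,\cdot)$. If $q$ vanishes on a subgroup $C$, then $U[C]=\bigoplus_{\gamma\in C}U^\gamma$ has a unique structure of a simple current extension of $U$. It is again strongly rational, the character group of $C$ acts on it, and $C^\perp/C$ is the subgroup of $\Delta(U[C])$ fixed by this action (\cite{Ca,DM,DRX,EMS}).

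The eigenspaces of $\hat g$ form a subgroup $A=\langle a\rangle$ of order $m$ with $U[A]=V_L$. We use the following facts from \cite{DL,DRX,La1} and \cite[Section 3]{LS}.

\begin{enumerate}
\item[(F1)] For $\gamma\in\Delta(U)$, the sum $\bigoplus_{\delta\in\gamma+A}U^\delta$ is an irreducible $\hat z$-twisted $V_L$-module, where $z\in\langle g\rangle$ has the same order as $(a,\gamma)\in\Q/\Z$. If $\gamma\in A^\perp$, it is some $V_{\lambda+L}$, and we say that $\gamma$ \emph{lies over} $\lambda$. This gives an isometry $A^\perp/A\cong\D(L)^g$.
\item[(F2)] If a $\hat z$-twisted module contains a simple current of $U$, then $z$ is trivial on $\D(L)$. If $g$ is trivial on $\D(L)$, then all irreducible $U$-modules are simple currents.
\item[(F3)] Let $z$ have order $e>1$, let $e_0$ be the product of the primes dividing $e$, and let $\mu$ be the M\"obius function. An irreducible $\hat z$-twisted module has graded dimension
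$$d\,X^{\varepsilon_e}\prod_{i\ge1,\ \gcd(i,e)=1}(1-X^{i/e})^{-n/\varphi(e)},\qquad \varepsilon_e=\frac n{24}\Big(1-\frac{\mu(e_0)e_0}{e^2}\Big).$$
If $z$ is trivial on $\D(L)$, then $d^2=\det(1-z)/\det L$.
\item[(F4)] For $\alpha\in L^*$, the map $\sigma_{(1-g)^{-1}\alpha}$ commutes with $\hat g$. For a suitable generator $a$, it sends each $\gamma\in A^\perp$ lying over $\lambda$ to $\gamma-m(\alpha,\lambda)a$.
\end{enumerate}

\begin{lem}\label{Lrec}
Let $c\in\Delta(U)$ have order $k\in\{2,4\}$, and suppose that $\dim U^c_1=\dim U_1+n/\varphi(k)$. Then $U[\langle c\rangle]$ is a lattice VOA, and a faithful character $\psi$ of $\langle c\rangle$ acts on it as a lift of a cyclotomic isometry of order $k$.
\end{lem}
\begin{proof}
By \cite{DM}, the weight one Lie algebra is reductive of rank at most $n$, and equality holds only for a lattice VOA. By \cite{Vi}, a Cartan subspace $\mathfrak c\subset U_1^c$ has dimension at least $\dim U^c_1-\dim U_1$. The center of the centralizer of $\mathfrak c$ is a $\psi$-stable toral subalgebra on which the invariant form is nondegenerate. So $\psi(c)$ and $\psi(c)^{-1}$ both occur in it with multiplicity at least $n/\varphi(k)$. It is therefore a Cartan subalgebra of dimension $n$, and $\psi$ has no other eigenvalues on it.
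\end{proof}

\section{Isomorphism problems for cyclotomic pairs of small rank}
This section concerns lattices only. Its results will settle the small cases in Section 3.

\subsection{Pairs with the same invariants}
Call two cyclotomic pairs $(L,g)$ and $(N,h)$ of the same rank $n$ and order $m$ \emph{similar} if $|L(2)|=|N(2)|$, $\rk(g)=\rk(h)$, and some isometry $\D(L)\to\D(N)$ carries $g$ to $h$.

\begin{pro}\label{Psmall}
Similar pairs $(L,g)$ and $(N,h)$ are equivalent in each of the following cases.
\begin{enumerate}
\item $n=\varphi(m)\le20$.
\item $n=8$ and $\sqrt2L^*$ is even.
\item $L\cong\Lambda_1$, $\Lambda_2$ or $\Lambda_3$.
\item $n=12$, some $z\in\langle g\rangle$ of order $3$ is trivial on $\D(L)$, and $(\det L,|L(2)|)$ is $(9,144)$ or $(81,36)$.
\item $n=16$, $m\in\{15,20\}$ and $(\det L,|L(2)|)=(25,80)$.
\item $n=18$, $m=9$, and $(\det L,|L(2)|)$ is $(3,216)$ or $(27,54)$.
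\item $m=9$, and both $(L,g^3)$ and $(N,h^3)$ are equivalent to the coinvariant lattice of a $3C$-element of the Leech lattice, with that element.
\end{enumerate}
\end{pro}
\begin{proof}
(1): The field $K=\Q(\zeta_m)$ has class number one (\cite[Theorem 11.1]{Wa}). So the two lattices are $\Z[\zeta_m]$ with forms ${\rm Tr}(\kappa x\bar y)$ and ${\rm Tr}(\kappa'x\bar y)$. Their discriminant modules are isomorphic, so $u=\kappa/\kappa'$ is a totally positive unit. At most one finite prime ramifies in $K$ over its real subfield. By reciprocity and the Hasse norm theorem, $u=\xi\bar\xi$ with $\xi\in K$. The ideal $(\xi)$ has the form $(\eta/\bar\eta)$, so we may take $\xi$ to be a unit. Multiplication by $\xi$ is the required isometry.

In (2)--(6) we show that $L\cong N$ and that the images of $\langle g\rangle$ and $\langle h\rangle$ in $H=H(L)$ are conjugate. This suffices by Lemma \ref{LSp}. Conjugacy is automatic when $H\to O(\D(L))$ is bijective.

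(2): Lemma \ref{LSh} gives $L\cong N$. For $E_8$ and $\sqrt2E_8$ apply Lemma \ref{LSp} to $E_8$. For the other three lattices, $H\to O(\D(L))$ is one of the isomorphisms $S_2\cong O_2^+(2)$, $S_3\wr S_2\cong O_4^+(2)$ and $S_8\cong O_6^+(2)$.

(3): Again $L\cong N$ by Lemma \ref{LSh}. For $\Lambda_1$ we have $|H|=2$, and $\rk(g)$ determines the image of $g$.

For $\Lambda_2$ we have $H=S_4\times S_3$. It acts on $\D(L)=\F_2^2\otimes\F_2^2$ through $S_3\times S_3\subset O_4^+(2)$. Let $(u,t)$ be the image of $g$ and $\bar u$ the image of $u$ in $S_3$. The action on $\D(L)$ determines the unordered pair of the orders of $\bar u$ and $t$. Since $9\nmid m$, the permutation $u$ has no $3$-cycle. An $s$-cycle of $u$ contributes $4$, $3$ or $2$ to $\rk(g)$ according as $t^s$ has order $1$, $2$ or $3$. If $t$ has order $3$, then $\rk(g)$ gives the number of cycles of $u$, and hence its class. The other possibilities are as follows.
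$$\begin{array}{c|cc|cccc|cc}
\text{orders of }\bar u,t&\multicolumn{2}{c|}{\{1,1\}}&\multicolumn{4}{c|}{\{1,2\}}&\multicolumn{2}{c}{\{2,2\}}\\ \hline
\text{type of }u&1&2^2&2&4&1&2^2&2&4\\
\text{order of }t&1&1&1&1&2&2&2&2\\
\rk(g)&16&8&12&4&12&8&10&4
\end{array}$$
The two columns with $\rk(g)=12$ are separated by $m$: the action on a fixed component $D_4$ gives $m\le4$ in the first and $m=8$ in the second.

For $\Lambda_3$, the group $H=AGL_4(2)$ is the stabilizer of the all-one word ${\bf 1}$ in $GL(R)$, where $R=RM(1,4)$. Since $|L(2)|=32$, the order $m$ is a power of $2$, and we may assume $m\ge4$. The image $u$ of $g$ permutes the $16$ coordinates in cycles of length $m/2$. Its class in $H$ is given by its Jordan type on $R$, with the block containing ${\bf 1}$ marked. No block has size greater than $m/2$. As $u^{m/4}$ has no fixed point, ${\bf 1}\in(u-1)^{m/4}R$, so the marked block has size greater than $m/4$. The possible types are
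$$m=4:\ (\underline2,1^3),\ (\underline2,2,1);\qquad m=8:\ (\underline3,1^2),\ (\underline3,2),\ (\underline4,1);\qquad m=16:\ (\underline5).$$
For fixed $m$ these induce different Jordan types on $\bar R=R/\langle{\bf 1}\rangle$. Now $\D(L)\cong\wedge^2\bar R$, and $O(\D(L))$ is $GL(\bar R)$ extended by the inverse transpose, which preserves Jordan types. So the action on $\D(L)$ determines the class of $u$.

(4): If $|L(2)|=144$, then $L=E_6^2$ and $H\cong O_2^-(3)=O(\D(L))$. Otherwise $L(2)$ is $A_2^6$ or $D_4A_2^2$. In the first case the glue is generated by a word of weight $6$, and $H=2\times S_6\cong O_4^-(3)=O(\D(L))$.

We exclude $D_4A_2^2$. The form $((1-z)^{-1}x,y)\bmod\Z$ on $L$ has radical $(1-z)L^*$, of index $9$. Its restriction to $D_4$ also has a radical of index $9$. Hence $A_2^2\subset(1-z)L^*$, that is, $(A_2^*)^2\subset L^*$, and $A_2^2$ is an orthogonal summand. The complement has rank $8$ and discriminant group $\Z_3^2$, so it has index $3$ in $E_8$. Such a lattice has at least $72$ roots, a contradiction.

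(5): The root system is $A_4^4$, so $m=20$. As the glue adds no roots, it is generated by $(1,1,2,2)$ up to equivalence. Then $H$ is a group of $16$ signed permutations. The isometry $g^5$ has the same image as $g$ and has square $-1$. After inverting $g$ if necessary, it multiplies the glue word by $2$. The two elements of $H$ with these properties are conjugate by the transposition $(12)$.

(6): Components other than $E_6$ have rank not divisible by $6$, so $g$ permutes them in cycles of length $3$. Hence $L(2)$ is $E_6^3$ or $A_2^9$. In the first case the glue is generated by $(1,1,1)$, $H=2\times S_3$, and $\rk(g)$ determines the class of $g$.

In the second case the glue is a ternary code of length $9$ and dimension $3$ with weights $6$ and $9$. Its coordinates give nine points of the projective plane over $\F_3$ meeting each line in $0$ or $3$ points, so they form an affine plane. Thus the code consists of the affine functions on $\F_3^2$, and $H=2\times AGL_2(3)$. There are two classes of affine maps of order $3$ without fixed points. The group $\D(L)$ is the space of quadratic forms on $\F_3^2$, and only the class of translations acts trivially on it.

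(7): We may assume $L=N$ and, inverting $h$ if necessary, $g^3=h^3=z$. The centralizer of $z$ is $2\times 3^{1+4}_+{:}Sp_4(3)$, where $z$ generates the center of $3^{1+4}_+$. The second factor acts on $\D(L)$ through $PSp_4(3)\cong\Omega_5(3)$ (\cite{ATLAS,Ko1}). Write $g=vx$ with $v\in3^{1+4}_+$ and $x\in Sp_4(3)$, and let $\bar v\in\F_3^4$ be the image of $v$. Since $x^3=1$, we have $(x-1)^2=0$. Multiplying out gives $g^3=z^{F(\bar v)}$, where $F(y)=[y,xy]$ for a suitably normalized symplectic form $[\cdot,\cdot]$.

Conjugation by $3^{1+4}_+$ changes $\bar v$ by any element of $(x-1)\F_3^4$. Modulo this subspace, the centralizer of $x$ is transitive on the solutions of $F(\bar v)=1$, by Witt's theorem. Also $gz=g^4$. So the class of $x$ determines that of $\langle g\rangle$. There are three classes of $x$: either $F$ has rank one and represents $1$, or $F$ has rank two and is of either type. Their centralizers in $PSp_4(3)$ have the different orders $648$, $108$ and $54$ (\cite{ATLAS}). Hence the action on $\D(L)$ separates them.
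\end{proof}

\subsection{Isometries of the lattices $\Lambda_j$}

\begin{lem}\label{Lnine}
Up to equivalence there are nine pairs $(\Lambda_j,h)$ such that $h^2=-1$ and $h$ is trivial on $\D(\Lambda_j)$. They are the pairs $(N,h)$ of Table \ref{T2}.
\end{lem}
\begin{proof}
For $j\le3$ we use Lemma \ref{LSp} and the groups $H$ above. Either $h\in W(\Lambda_j)$, which is possible exactly for $j\le2$, or $h$ exchanges the components in pairs and its image lies in the kernel of $H\to O(\D(\Lambda_j))$. There is one class of such involutions for each of $E_8^2$, $\Lambda_1$, $\Lambda_2$, $\Lambda_3$, realized by $(x,y)\mapsto(-y,x)$. For $j=4$, the elements of order $4$ in $2^{1+8}_+$ form one class of $O(\Lambda_4)$.
\end{proof}

\begin{lem}\label{Lodd}
Let $M=\Lambda_j$, and let $(M,g)$ be cyclotomic of order $m=2^s\ge8$. If $g^{m/4}$ is trivial on $\D(M)$, then the centralizer $Z$ of $g$ in $O(M)$ has at most one orbit on the $g$-invariant odd characters.
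\end{lem}
\begin{proof}
Put $\pi=1-g$. The invariant characters are given by $v\in\pi^{-1}M^*/M^*$. The vector $\beta=\pi^{m/4}v\in M^*$ is congruent modulo $M$ to $(1-g^{m/4})v$, whose norm is $2(v,v)$. So $v$ is odd if and only if $\beta$ has odd norm. Write $\beta=\pi y$ with $y\in\pi^{m/4-2}M^*$. Then
$$(\beta,\beta)/2=(y,\pi y)\in(M^*,\pi^{m/2-3}M^*).$$
For $m\ge16$ this is an integer, so no invariant character is odd.

Let $m=8$, and assume that an odd invariant character exists. Then $q$ is linear and nonzero on $\pi\D(M)$. Hence there is a nonzero $Z$-invariant element $\kappa\in M/\pi M\cong\F_2^4$ such that an invariant character $\sigma$ is odd exactly when $\sigma(\kappa)=-1$. There are eight such characters. In the notation of the proof of Proposition \ref{Psmall} (3), the conditions $\pi^2\D(M)=0$ and $q(\pi\D(M))\ne0$ leave four cases.

(a) \emph{$j=2$, and $u$ and $t$ are transpositions.} Let $\omega$ be a signed $4$-cycle of order $8$ on $D_4=\Z[\omega]\alpha$. We may take $g(y_1,\dots,y_4)=(\omega y_1,\omega y_2,\omega y_4,\omega y_3)$. Let $\alpha_i$ be $\alpha$ in the $i$-th component, and set $y=(1-g^2)^{-1}\sum\alpha_i$. These five vectors generate $M/\pi M$, with the single relation $\sum\alpha_i=0$. The group $Z$ contains the transpositions $(12)$ and $(34)$. It also contains the action of $\omega^2$ on the first component, which sends $y$ to $y-\alpha_1$. Hence $\kappa=\alpha_1+\alpha_2=\alpha_3+\alpha_4$. These three maps bring any odd $\sigma$ to the one with $\sigma(\alpha_1)=\sigma(\alpha_3)=-1$ and $\sigma(y)=1$.

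(b) \emph{$j=2$, $u$ is a $4$-cycle and $t$ is a transposition.} Realize $t$ as the sign change of the last coordinate of $D_4$, and take $g(y_1,\dots,y_4)=(-ty_4,ty_1,ty_2,ty_3)$. Then $Z$ contains $(w,twt,w,twt)$ for every signed permutation $w$. Put $\eta=(\frac12,0,0,0)$ and $\xi_\pm=(\frac12,\frac12,\frac12,\pm\frac12)$. The vectors $(\eta+\xi_\pm,\eta,\eta,\eta)$ give two distinct odd invariant characters, which are exchanged by $w=t$ and agree on the first component. Permutations $w$ produce four different restrictions to that component. So the orbit has eight elements.

(c) \emph{$j=3$, with type $(\underline3,2)$.} Let $\zeta=\zeta_8$, and identify $A_1^4$ with $\Z[\zeta]$ and $g$ with $\zeta$. We may take $M$ to be generated over $\Z[\zeta]$ by the standard basis $\alpha_1,\dots,\alpha_4$ of $\Z[\zeta]^4$ and by
$$y_1=\tfrac{\pi}2(1,1,1,1),\qquad y_2=\tfrac{\pi^2}2(0,\pi,1,\zeta),$$
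since the resulting glue code has minimum weight $8$ and Jordan type $(3,2)$. In $M/\pi M$ we have $\alpha_1=\alpha_2$, $\alpha_3=\alpha_4$ and $\frac{\pi^3}2(0,0,1,1)=\alpha_1+\alpha_3$. The group $Z$ contains the permutation $(13)(24)$ and the maps
$$d_1={\rm diag}(1,1,\zeta^2,\zeta^2),\qquad d_2={\rm diag}(1,\zeta^2,\zeta,\zeta^3).$$
On $M/\pi M$ both $d_i$ fix $\alpha_1$ and $\alpha_3$, while $d_iy_i=y_i+\alpha_1+\alpha_3$ and $d_1y_2=y_2$. Hence $\kappa=\alpha_1+\alpha_3$. Using $(13)(24)$, $d_2$ and $d_1$ in turn, we make an odd $\sigma$ trivial on $\alpha_1$, $y_2$ and $y_1$.

(d) \emph{$j=4$.} Now $M^*=\pi^{-2}M$, so $K=\pi^{-1}M$ is unimodular. The map $v\mapsto\beta$ identifies the odd invariant characters with the classes of odd norm in $K/\pi K$. Since $\pi K=M$ has no roots, $K$ has no vectors of norm $1$. Thus $K$ is the odd unimodular lattice with root lattice $Q=D_8^2$ (\cite[Chapter 16]{CS}). The two components are exchanged by $g$, as otherwise $\pi D_8$ would contain a root.

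It follows that $Q/\pi Q\cong D_8/(1-g^2)D_8$ maps onto the even part of $K/\pi K$, with a kernel of order $2$ containing no root. Roots occupy $13$ of the $15$ nonzero classes of $D_8/(1-g^2)D_8$. So every nonzero even class of $K/\pi K$ contains a root $\alpha$.

The form $[y,y']=\sum_{i=0}^3(y,g^iy')\bmod2$ on $K/\pi K$ is symmetric and nondegenerate, and $[y,y]\equiv(y,y)$. It is therefore the standard form on $\F_2^4$. The product of the reflections in the orthogonal roots $\alpha,g\alpha,g^2\alpha,g^3\alpha$ lies in $Z$ and acts as $y\mapsto y+[y,\alpha]\alpha$. These maps generate a group that is transitive on the vectors of odd weight.
\end{proof}

\section{Isomorphism problems for the orbifolds $V_L^{\hat g}$}
Let $(L,g)$ and $(N,h)$ be cyclotomic of orders $m$ and $k$, and suppose that $U=V_L^{\hat g}$ is identified with $V_N^{\hat h}$. Both lattices have rank $n$, the central charge of $U$. We have $V_L=U[A]$ and $V_N=U[B]$ for subgroups $A=\langle a\rangle$ and $B=\langle b\rangle$ of $\Delta(U)$. Let $e$ be the order of $(a,b)$.

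By Lemma \ref{LCartan}, the subgroup $A$ determines the equivalence class of $(L,g)$. We write $A\sim B$ for $(L,g)\sim(N,h)$. This holds whenever an automorphism of $U$ carries $A$ to $B$.

A group is not a union of two proper subgroups. Applying this to each Sylow subgroup of the character group of $A+B$, we find a character $\psi$ that is faithful on both $A$ and $B$. Changing generators, we assume that $\hat g=\psi|_A$ and $\hat h=\psi|_B$.

\subsection{The case $e=1$}

\begin{pro}\label{Porth}
If $A$ and $B$ are orthogonal, then $A\sim B$.
\end{pro}
\begin{proof}
Assume $A\ne B$. The VOA $X=U[A+B]$ is the lattice VOA of an overlattice $\tilde L$ of $L$, with Cartan subalgebra $\h$ and torus $T$. It is also that of an overlattice of $N$, with $\h'$ and $T'$. The automorphism $\psi$ of $X$ is a lift of both $g$ and $h$, so $m=k$ by Lemma \ref{Llift} (1).

Put $s=|A\cap B|<m$. Let $\sigma$ be the character of $A+B$ that is trivial on $A$ and equals $\psi^s$ on $B$, and put $\tau=\sigma\psi^{-s}$. Then $\sigma\in T$ has kernel $L$, and $\tau\in T'$ has kernel $N$. The inner automorphism $\sigma$ acts on $\h'$ as $h^s$, without fixed vectors, so $X_1$ is semisimple. Let $\tilde G$ be the simply connected cover of the identity component $G$ of $\Aut(X)$. It carries an action of $\psi$.

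We claim that $\psi^s=\sigma\tau^{-1}\in G$ has a $\psi$-fixed preimage $\tilde z\in\tilde G$. By \cite{St}, $\psi$ preserves a Borel subalgebra and a Cartan subalgebra $\h''$ in it. Then $\psi^s$ lies in the torus of $\h''$. Let $K$ be the lattice of those weights of $\h''$ on $X$ that are orthogonal to $(\h'')^\psi$. The isometry induced by $\psi$ on $K$ is fixed-point free of order dividing $s$. So $\psi^s$ is trivial on $V_K$ by Lemma \ref{Llift} (1). As $K$ is a primitive sublattice, $\psi^s=\sigma_v$ for some $v\in(\h'')^\psi$. Exponentiating $v$ in $\tilde G$ proves the claim.

Choose a preimage $\tilde\tau$ of $\tau$ and put $\tilde\sigma=\tilde\tau\tilde z$. Since $\psi$ commutes with $\tau$, there is one central element $\kappa\in\tilde G$ with
\begin{equation}\label{Ekappa}
\psi(\tilde\tau)=\kappa\tilde\tau,\qquad\psi(\tilde\sigma)=\kappa\tilde\sigma.
\end{equation}
The elements $\tilde\sigma$ and $\tilde\tau$ represent cyclotomic elements of order $m/s$ in the Weyl groups of $\h'$ and $\h$. All representatives of a fixed-point free Weyl group element are conjugate. Hence $\tilde\sigma$ and $\tilde\tau$ are conjugate in $\tilde G$ by Lemma \ref{LSp}.

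By Lemma \ref{LCartan}, a $\psi$-fixed element of $\tilde G$ carries $\h'$ to $\h$. It carries $\tilde\tau$ to an element $\tilde\tau_1$ of the torus of $\h$ which still satisfies (\ref{Ekappa}). If $\tau_1\in T$ is its image, then $(N,h)\sim(\ker\tau_1,g)$. Conjugate elements of a maximal torus are conjugate under the Weyl group, so $\tilde\tau_1=w(\tilde\sigma)$ with $w\in W(\tilde L)$. Thus $(N,h)\sim(L,w^{-1}gw)$.

By (\ref{Ekappa}), the element $g^{-1}w^{-1}gw$ of $W(\tilde L)$ fixes $\tilde\sigma$. As $\tilde G$ is simply connected, the stabilizer of $\tilde\sigma$ is generated by the reflections in the roots that are trivial on $\tilde\sigma$ (\cite{St}). These are the roots of $L$. Hence $w^{-1}gw\in gW(L)$, and Lemma \ref{LSp} finishes the proof.
\end{proof}

\subsection{The case $e>1$, $eA=eB$}
From now on $e>1$, and $z\in\langle g\rangle$ has order $e$. By (F1) and (F2), $z$ is trivial on $\D(L)$. So $L$ is unimodular unless $e$ is a power of a prime $p$, and then $pL^*\subset L$. Since $U_1^b\neq0$, (F3) gives
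\begin{equation}\label{El}
l:=e(1-\varepsilon_e)\in\Z_{\ge0}.
\end{equation}
If $e$ is a prime power, then $n<24$. If $e$ is a power of $2$, then also $4e\mid n$, so $(e,n,l)$ is $(2,8,1)$, $(2,16,0)$ or $(4,16,1)$.

The next lemma holds for any $b\in\Delta(U)$ such that $q(b)=0$ and $(a,b)$ has order $e$.

\begin{lem}\label{Leb}
We have $eb\in A$, except when $e=2$ and $\sqrt2L^*$ is not even. In that case $2b\notin A$.
\end{lem}
\begin{proof}
Let $eb$ lie over $\lambda$. We work in $\Delta(U[eA])$, which by (F1) has an element $\gamma$ over any $y\in L^*$. Both $b$ and $b+\gamma$ occur in $\hat z$-twisted modules, so $q(b+\gamma)\in\frac1e\Z$ by (F3). Multiplying by $e$ gives $(\lambda,y)\equiv-e(y,y)/2\pmod\Z$. For $e\neq2$ the right side is always an integer, because $L$ is even and is either unimodular or satisfies $pL^*\subset L$. For $e=2$ it is always an integer if and only if $\sqrt2L^*$ is even.
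\end{proof}

For the rest of this subsection assume $eA=eB$. Then $m=k$, and $P=U[eA]$ is the orbifold of order $e$ of both $V_L$ and $V_N$. The maps $\hat g$ and $\hat h$ restrict to the same automorphism $t$ of $P$. Keeping the names $a,b$ for their images, we have
$$\Delta(P)=\langle a,b\rangle\perp D,\qquad \D(L)\cong D\cong\D(N),$$
compatibly with $g$, $t$ and $h$. Together with Lemma \ref{Llift}, this shows that $(L,g)$ and $(N,h)$ are similar. Computing $\dim P^b_1$ by Lemma \ref{Llift} (3) and by (F3), we obtain
\begin{equation}\label{Eroots}
|L(2)|=e\Big(c_ld-\frac n{\varphi(e)}\Big),\qquad d^2=\frac{\det(1-z)}{\det L}.
\end{equation}
Here $c_l$ is the coefficient of $X^{l/e}$ in the product in (F3), so $c_0=1$ and $c_1=n/\varphi(e)$.

If $e\in\{2,4\}$, then $\sqrt2L^*$ is even: use Lemma \ref{Leb} for $e=2$, and $(1-z)L^*\subset L$ for $e=4$. If moreover $n=16$, then (\ref{Eroots}) and Lemma \ref{LSh} show that $L$ and $N$ are of the form $\Lambda_j$, with the same $j$.

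\begin{lem}\label{Luni}
If $L$ is unimodular and $n\le16$, then $A\sim B$, unless $m=2$ and $\{L,N\}=\{E_8^2,D_{16}^+\}$.
\end{lem}
\begin{proof}
If $L\cong N$, then $|H(L)|\le2$, and the claim follows from $\rk(g)=\rk(h)$ and Lemma \ref{LSp}. Let $L=E_8^2$ and $N=D_{16}^+$. Then $h$ is a signed permutation in $W(N)$, so $m$ is a power of $2$ and $g\in W(L)$. Hence $m\le8$, and $U_1$ is a sum of two isomorphic ideals. Computed in $(V_N)_1=\mathfrak{so}_{32}$, however, $U_1$ is $\mathfrak{so}_8^2\oplus\mathfrak{gl}_8$ for $m=4$ and $\mathfrak{so}_4^2\oplus\mathfrak{gl}_4^3$ for $m=8$. Both have a center of odd dimension, so $m=2$.
\end{proof}

When $e=p$ is prime, we regard $\Delta(P)$ as a quadratic space over $\F_p$ with $(a,b)=1$. By (F4), the torus of $V_L$ provides automorphisms of $P$ which induce all the isometries
\begin{equation}\label{Eich}
E_{a,\lambda}:\quad a\mapsto a,\quad y\mapsto y-(y,\lambda)a\ \ (y\in D),\quad b\mapsto b+\lambda-q(\lambda)a,
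\end{equation}
with $\lambda\in D$. The last formula is forced by the first two (cf.\ \cite[Section 3.3]{LS}). Likewise, the torus of $V_N$ induces all $E_{b,\lambda}$.

\begin{lem}\label{Lprime}
If $m$ is prime and $L$ is not unimodular, then an automorphism of $U$ carries $A$ to $B$.
\end{lem}
\begin{proof}
Here $U=P$. Choose $\lambda\in D$ with $q(\lambda)\ne0$. Then $E_{a,\lambda}(b)$ is singular and not orthogonal to $b$. So it is a multiple of $E_{b,\lambda'}(a)$ for some $\lambda'\in D$.
\end{proof}

The next proof adapts an idea of Lam \cite{La2}: a Weyl reflection of a larger VOA restricts to an automorphism of an orbifold.

\begin{lem}\label{Lrefl}
If $l=1$ and $L(2)=\emptyset$, then an automorphism of $U$ carries $A$ to $B$.
\end{lem}
\begin{proof}
Some $\gamma\in b+A$ has lowest weight $1-1/e$. Choose the generator $a$ so that $(a,\gamma)=1/e$. Let $(\beta,\beta)=2/e$ and $K=r\Z\beta$, where $r$ is the order of $\gamma$, a multiple of $e$. Then $K$ is even and $\beta/2\in K^*$. The simple current $U^\gamma\otimes V_{\beta+K}$ has lowest weight $1$ and generates an extension $Y$ of $U\otimes V_K$.

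The Lie algebra $Y_1$ is reductive by \cite{DM}. Since $U_1=0$, the centralizer of $\beta$ in it is $\C\beta$, which is not all of $Y_1$. Hence $Y_1\cong\mathfrak{sl}_2$, and some inner automorphism $s$ sends $\beta$ to $-\beta$. It preserves the commutant $U$ of $\beta$.

The simple current $U^a\otimes V_{-\beta/2+K}$ is orthogonal to $U^\gamma\otimes V_{\beta+K}$, so it induces a $Y$-module. In this module the Heisenberg highest weight vectors of weight $(i-\frac12)\beta$ form the $U$-module $U^{a+i\gamma}$. Being inner, $s$ acts on the module and reverses these weights. So $s$ carries $a$ to $a+\gamma$. Finally $a+\gamma\in b+A$ and $q(a+\gamma)=0$, whence $a+\gamma\in b+eA\subset B$.
\end{proof}

\begin{lem}\label{LBW}
If $e=2$, $m>2$ and $L\cong\Lambda_4$, then $A\sim B$.
\end{lem}
\begin{proof}
Here $P=V_L^+$. By \cite[Theorem 4.8]{Sh04}, $\Aut(P)$ acts on $\Delta=\Delta(P)\cong\F_2^{10}$ as $\Omega_{10}^+(2)$, with an elementary abelian kernel $S$ of order $2^{16}$. In particular, it is transitive on the nonzero singular vectors. The subgroups $Q_a=\Hom(L,\pm1)$ and $Q_b=\Hom(N,\pm1)$ act on $\Delta$ as in (\ref{Eich}), with kernels $S_a$ and $S_b$ of order $2^8$. Let $x$ be the image of $t$ in $O(\Delta)$, and let $r=m/2$ be the order of $t$.

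\emph{Step 1: $S=S_a\times S_b$, and $m$ is a power of $2$.} The space $P^b_1=\C\otimes N$ is the top level of a twisted $V_L$-module. The zero modes of the vectors $e^\alpha+\hat ze^\alpha$ give a basis of ${\rm End}(P^b_1)$ indexed by $L/2L^*$ (\cite{FLM}). The group $S_b$ acts trivially on ${\rm End}(P_1^b)$, and $S_a$ acts faithfully by signs on this basis. This proves the first claim.

A power of $\hat h$ of odd prime order $p$ permutes the lines of this basis and fixes only the line of the identity. So its trace on $P^b_1$ has absolute value $1$. That trace is $-16/(p-1)$, but $17\nmid|O(\Lambda_4)|$. This proves the second claim.

\emph{Step 2: good vectors.} We have $\Delta^x=(2A)^\perp/2A$. Doubling representatives gives a linear form $f:\Delta^x\to2A/4A\cong\F_2$, invariant under the centralizer of $t$. Call $y\in\Delta^x$ \emph{good} if $q(y)=0$ and $f(y)=1$; thus $a$ and $b$ are good. For good $y$, the preimage of $\langle y\rangle$ in $\Delta(U)$ is cyclic of order $m$. A faithful character of it acts on $P\oplus P^y\cong V_{\Lambda_4}$, with $r$-th power $-1$ on the weight one space. So $y$ defines a cyclotomic pair, and we use $\sim$ for good vectors too. Orthogonal good vectors are equivalent by Proposition \ref{Porth}.

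\emph{Step 3: $D^x$ contains a nonsingular vector.} Suppose not. Then $x$ has no Jordan block of size $1$ on $D$. As $x\in\Omega_8^+(2)$, the number of blocks is even, and odd sizes have even multiplicity. So the type is $2^4$, $4^2$ or $(6,2)$. For type $(6,2)$, the form $(y,(1+x)y')$ on $\ker(1+x)^2$ has rank one. Then $q((1+x)y)=(y,xy)\ne0$ for some such $y$, contrary to the assumption. Hence $x_0=x^{r/2}$ is trivial or has type $2^4$ on $D$.

Let $f_0$ be the form of Step 2 for $t_0=t^{r/2}$; it is $x$-invariant. We show that $f_0$ vanishes on a totally singular subspace $I\subset D^{x_0}$ of dimension $4$. If $x_0=1$, then $f_0=(\cdot,y)$ on $D$ with $y\in D^x$, and any $I$ containing $y$ will do. Otherwise take $I=(1+x_0)D$, which is totally singular since $1+g^{m/4}$ doubles norms. For $\lambda\in I$, some element of $(1+t_0)Q_a$ sends $b$ to $b+\lambda$. It commutes with $t_0$, so $f_0(\lambda)=0$.

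Thus $I$ lifts isomorphically to a subgroup of $\Delta(P^{t_0})$ on which $q$ vanishes and which is orthogonal to $a$ and $b$. Extending by it, we get an orbifold of order $4$ of a unimodular lattice, in which $q(b)=0$, $(a,b)=1/2$ and $2b=2a\ne0$. Since $\varepsilon_4=3/4$, its fusion group is $\Z_4^2$ with $q(i,j)=ij/4$ and $a=(0,1)$ (\cite{EMS}). This forces $b\in\{(2,0),(2,2)\}$ and $2b=0$, a contradiction.

\emph{Step 4: automorphisms commuting with $t$.} Let $y\in D^x$ be nonsingular, and let $\phi_y$ be the product of the reflections in $a+b$ and in $y$. It lies in $\Omega_{10}^+(2)$, commutes with $x$, and exchanges $a$ and $b$. We claim that some automorphism of $P$ commuting with $t$ acts on $\Delta$ as
$$c_y=\phi_yE_{a,\lambda'}E_{b,\lambda}\qquad\text{with }\lambda,\lambda'\in D^x.$$

Lift $\phi_y$ to $\phi\in\Aut(P)$, and write $\phi t\phi^{-1}=ts_bs_a$ with $s_a\in S_a$ and $s_b\in S_b$. Its $r$-th power is trivial, so $(ts_b)^r=1$ by Step 1. Since $N$ is a projective $\Z[\zeta_m]$-module, $Q_b$ is a free $\F_2\langle t\rangle$-module. Hence $ts_b=utu^{-1}$ for some $u\in Q_b$. On $Q_a=\phi Q_b\phi^{-1}$ the element $ts_b$ acts as $\phi t\phi^{-1}$ does, so $Q_a$ is free over $\F_2\langle ts_b\rangle$. Hence $ts_bs_a=u'ts_bu'^{-1}$ for some $u'\in Q_a$. The images of $u$ and $u'$ commute with $x$, and $\phi^{-1}u'u$ commutes with $t$. This proves the claim.

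\emph{Step 5: conclusion.} By Steps 3 and 4, $b$ is equivalent to the good vector $c_y^{-1}b=a+\lambda+q(\lambda)b$. In particular, $f(\lambda)=q(\lambda)$. If $q(\lambda)=0$, this vector is orthogonal to $a$ and we are done. We are also done if $D^x$ contains a good vector, since it is orthogonal to $a$ and $b$.

So assume that $f$ is nonzero on $D^x$ but vanishes on its singular vectors. A quadratic space containing a hyperbolic plane is spanned by singular vectors. Hence $D^x=R\perp F$, where $R$ is totally singular and $F$ is anisotropic of dimension $1$ or $2$. Modulo $R$, the good vectors are $a$, $b$, and the $a+b+y$ with $y\in F$ and $f(y)=1$. Good vectors congruent modulo $R$ are orthogonal, and hence equivalent.

If $F=\langle y\rangle$, we have shown that $b\sim a$ or $b\sim a+b+y$. By symmetry $a\sim b$ or $a\sim a+b+y$, so $a\sim b$.

If $\dim F=2$, consider the three elements $c_y$, $y\in F\setminus\{0\}$. They act on $\Delta^x/R$ as elements of $\Omega_4^-(2)\cong SL_2(4)$, the alternating group on the five nonzero singular vectors. They are nontrivial and distinct, by the uniqueness of the Bruhat decomposition. They fix the one singular vector that is not good. A subgroup of ${\rm Alt}_4$ with at least four elements is transitive, so $a\sim b$.
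\end{proof}

\begin{pro}\label{Pbal}
If $e>1$ and $eA=eB$, then $A\sim B$, unless $m=2$ and $\{L,N\}=\{E_8^2,D_{16}^+\}$.
\end{pro}
\begin{proof}
Suppose that $e$ is not a prime power. Then $L$ is unimodular, and $5n/144\le\varepsilon_e\le1$ gives $n\le24$. For $n\le16$ use Lemma \ref{Luni}. For $n=24$, (\ref{El}) reads $l=\mu(e_0)e_0/e$, so $l=1$. Then $L(2)=\emptyset$ by (\ref{Eroots}), and Lemma \ref{Lrefl} applies.

Let $e$ be a power of a prime $p$. If $p$ is odd and $m\equiv2\pmod4$, then $\langle g\rangle=\langle-1,g^2\rangle$. In this case we replace $g,h$ by $g^2,h^2$, extending $U$ by the subgroup of order $2$ of $eA$. By Lemmas \ref{Luni} and \ref{Lprime}, we may assume that $L$ is not unimodular and $m$ is not prime.

Let $p=2$. If $n=8$, use Proposition \ref{Psmall} (2). If $n=16$, then $L\cong\Lambda_j$. Use Proposition \ref{Psmall} (3) for $j\le3$. For $j=4$, use Lemma \ref{LBW} if $e=2$ and Lemma \ref{Lrefl} if $e=4$.

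Let $p$ be odd. If $n=\varphi(m)$, then $n\le20$, and Proposition \ref{Psmall} (1) applies. Otherwise $\varphi(m)\le n/2<12$, so $m\in\{9,12,15,20,24\}$. For $e=3,5,9$ we have $l=3-n/6$, $5-n/4$, $9-7n/18$ respectively. Thus (\ref{El}) and (\ref{Eroots}) leave the following possibilities.
$$\begin{array}{c|c|c|c|c|l}
e&n&m&l&c_l&(\det L,|L(2)|)\\ \hline
3&12&9,12&1&6&(9,144),\ (81,36),\ (729,0)\\
5&16&15,20&1&4&(25,80),\ (625,0)\\
9&18&9&2&9&(3,216),\ (27,54)\\
3&18&9&0&1&(3,216),\ (27,54),\ (243,0)
\end{array}$$
The entries with roots are covered by Proposition \ref{Psmall} (4)--(6). The rootless entries with $l=1$ are covered by Lemma \ref{Lrefl}. For $(243,0)$, Lemma \ref{Lprime} gives an automorphism of $P$ that carries $a$ to a module of twisted type. By \cite[Main Corollary 2]{LS}, a rootless pair of order $3$ and rank $18$ with such an automorphism is the $3C$ coinvariant pair. The same holds for $N$, so Proposition \ref{Psmall} (7) applies.
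\end{proof}

\subsection{The case $e>1$, $eA\ne eB$}

\begin{pro}\label{Punbal}
Suppose that $e>1$ and $eA\ne eB$. Then either $A\sim B$ or, after exchanging the two pairs if necessary, $m=2$, $L$ is a half lattice, and $(N,h)$ is one of the pairs in Lemma \ref{Lnine}.
\end{pro}
\begin{proof}
The group $C=A\cap B$ lies in both $eA$ and $eB$. By symmetry and Lemma \ref{Leb}, we may assume that $e=2$, $2b\notin A$, and $\sqrt2L^*$ is not even. Since $2b$ lies over a nonzero element of $\D(L)^g$ of order $2$, the order $m$ is a power of $2$ and $k=4|C|$. Similarly $m=2|C|$ or $m=4|C|$.

Write $U[A+2B]=V_{\tilde L}$ and $U[2A+B]=V_{\tilde N}$. Then $V_L^+=U[2A]$ is the orbifold of $V_{\tilde N}$ by a lift of $h^{k/4}$. As $2L^*\subset L$ and $n\in\{8,16\}$, all irreducible $V_L^+$-modules are simple currents with weights in $\frac14\Z$. Hence $h^{k/4}$ is trivial on $\D(\tilde N)$, and $\varepsilon_4=3n/64$ gives $n=16$.

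Put $P=U[2A+2B]=V_{\tilde L}^+=V_{\tilde N}^+$. By Section 3.2, $\tilde L$ and $\tilde N$ are of the form $\Lambda_j$, with the same $j$. The lattice $L$ is the kernel of a $g$-invariant odd character of $\tilde L$, given by a vector $v\in L^*$.

(i) Assume $k=2m$, so that $\tilde N=N$. If $m>2$, then after extending $U$ by $2C$ we have $m=4$ and $k=8$. All weights of $V_L^{\hat g}$-modules then lie in $\frac14\Z$, whereas $\varepsilon_8=11/16$. So $m=2$. Finally $|L(2)|/2=\dim U_1=|N(2)|/4$ shows that $L$ is a half lattice.

In the remaining cases $k=m$, and the statements above hold with the two pairs exchanged as well.

(ii) Assume $m=k=4$. The vector $\beta=(1+g)v\in\tilde L^*$ has odd norm, and $\beta/2=(1-g)^{-1}v$. By (F4), $s=\sigma_{\beta/2}$ acts on both $U$ and $P$, and it induces $E_{a,\beta}$ on $\Delta(P)$. Likewise some $s'$ acts on $U$ and $P$ and induces $E_{b,\beta'}$, with $\beta'$ nonsingular. In $\Delta(P)$ we have $sb=a+b+\beta$ and $s'a=a+b+\beta'$. If $(\beta,\beta')=0$, then $sB$ and $s'A$ are orthogonal. Otherwise $s'sb=a+b+\beta+\beta'=ss'a$, so $s'sB$ and $ss'A$ are orthogonal. In both cases $A\sim B$ by Proposition \ref{Porth}.

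(iii) Assume $m=k\ge8$. The character $\psi$ acts on $V_{\tilde L}$ and on $V_{\tilde N}$, and both fixed-point subVOAs equal $P^\psi$. By Lemma \ref{Leb} and Proposition \ref{Pbal}, $(\tilde L,g)\sim(\tilde N,h)$. So $L$ and $N$ are the kernels of two odd invariant characters of the same pair, and Lemma \ref{Lodd} gives $A\sim B$.
\end{proof}

\subsection{VOAs $V_L^{\hat g}$ and $V_N^{\hat h}$}
It remains to construct the exceptional isomorphisms.

\begin{pro}\label{Pexist}
The relation $V_L^+\cong V_N^{\hat h}$ is a bijection between the isometry classes of half lattices and the nine pairs of Lemma \ref{Lnine}. It is given by Table \ref{T2}.
\end{pro}
\begin{proof}
Let $L\subset\Lambda_j$ be a half lattice and $U=V_L^+$. Then $\dim U_1=2^{7-j}-8$. Let $b$ be the integral weight part of an irreducible twisted module, so that $\dim U_1^b=2^{7-j}$ by (F3). We have $2b\ne0$ by Lemma \ref{Leb}. Also $4b$ lies in $A$ and is orthogonal to $b$, so $4b=0$. By Lemma \ref{Lrec}, $U$ is the orbifold of a cyclotomic pair of order $4$.

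Conversely, let $(N,h)$ be one of the nine pairs, with $N=\Lambda_j$, and let $U=V_N^{\hat h}$ and $V_N=U[\langle b\rangle]$. Again $u=\dim U_1=2^{7-j}-8$. Let $c$ be the integral weight part of an irreducible $\hat h$-twisted module. By Lemma \ref{Leb}, $4c\in\langle b\rangle$. Since $4c$ is orthogonal to $c$, it is zero. By (F3), $\dim U_1^c=8\cdot2^{4-j}=u+8$. So Lemma \ref{Lrec} applies to $c$, and $\dim U_1^{2c}=u$ by Lemma \ref{Llift} (3).

The $\hat h^2$-twisted module containing $U^{2c}$ has weight one space $U_1^{2c}\oplus U_1^{2c+2b}$, of dimension $2^{8-j}=2u+16$. Thus $a=2c+2b$ has order $2$ and $\dim U_1^a=u+16$. By Lemma \ref{Lrec}, $U\cong V_L^+$ for some $L$.

By Propositions \ref{Porth}, \ref{Pbal} and \ref{Punbal}, the first construction yields one of the nine pairs, and the second yields a half lattice. The same propositions show that each is unique up to equivalence. This gives the bijection.

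To identify it, consider the kernels of the odd characters with $2v=w$, for the following vectors $w$ of norm $6$.
$$\begin{array}{c|c|c}
\text{lattice}&w&\text{roots of the kernel}\\ \hline
E_8^2&(\text{norm }2,\ \text{norm }4)&E_7D_8A_1\\
D_{16}^+&(1^6,0^{10})&D_{10}D_6\\
\Lambda_1&(1^4,0^4;1^2,0^6)&D_6D_4^2A_1^2\\
\Lambda_2&((1,1,0,0)^3;0^4)&D_4A_1^{12}\\
D_{16}^+,\ \Lambda_1,\ \Lambda_2&(-\frac32,\frac12,\dots,\frac12)&A_{15},\ A_7^2,\ A_3^4
\end{array}$$
These are seven half lattices. The other two lie in $\Lambda_3$ and $\Lambda_4$, so their root systems are $A_1^8$ and $\emptyset$. Corresponding objects have the same $j$, and by Lemma \ref{Llift} (2), $h\in W(N)$ if and only if $-1\in W(L)$. Finally, $E_7D_8A_1$ gives $U_1\cong\mathfrak{gl}_8\oplus\mathfrak{so}_8^2$, which belongs to $D_{16}^+$ and not to $E_8^2$ by the proof of Lemma \ref{Luni}.
\end{proof}

\begin{thm}\label{Main}
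Let $(L,g)$ and $(N,h)$ be cyclotomic pairs of arbitrary orders. Then $V_L^{\hat g}\cong V_N^{\hat h}$ if and only if, after exchanging the two pairs if necessary, one of the following holds.
\begin{enumerate}
\item $(L,g)\sim(N,h)$.
\item $g=h=-1$, $L\cong E_8^2$ and $N\cong D_{16}^+$.
\item $g=-1$, and $L$ and $(N,h)$ are given by a column of Table \ref{T2}.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are sufficient by Lemma \ref{Llift} (1), \cite[Lemma 3.4]{Sh06} and Proposition \ref{Pexist}, respectively. They are necessary by Propositions \ref{Porth}, \ref{Pbal}, \ref{Punbal} and \ref{Pexist}.
\end{proof}

\begin{rem}\label{Rfpf}
The theorem fails in all large ranks for isometries that are only fixed-point free. Let $r\ge3$ and $s\ge2$. Let $g$ act on $D_r\oplus D_s$ as a rotation of order $4$ in two coordinates of $D_r$, and as $-1$ in all other coordinates. The VOA $V_{D_r\oplus D_s}$ is the part of the free fermion superalgebra on $\C^{2r}\oplus\C^{2s}$ fixed by the sign changes $\iota_1,\iota_2$ of the two summands. A lift $\hat g$ is an orthogonal map with eigenvalues $1^{r-1},(-1)^{r-1},\pm\sqrt{-1}$ on $\C^{2r}$ and $1^s,(-1)^s$ on $\C^{2s}$.

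Replacing $\iota_i$ by $\iota_i\hat g^2$ does not change the group $\langle\iota_1,\iota_2,\hat g\rangle$, but it moves the eigenvalues $\pm\sqrt{-1}$ to the second summand. Hence
$$V_{D_r\oplus D_s}^{\hat g}\cong V_{D_{r-1}\oplus D_{s+1}}^{\hat h},$$
where $h$ is defined like $g$, with the rotation in $D_{s+1}$. The two lattices are not isometric if $r\ne s+1$.
\end{rem}

\subsection{VOAs $V_L^{\hat g}$ and $V_N$}
The last theorem extends the answer of \cite[Section 3.3]{Sh12} to all orders. It rests on the known relation between regular elements and principal automorphisms (\cite{Sp,RLYG}), whose proof we recall.

\begin{thm}\label{Main2}
Let $(L,g)$ be cyclotomic of order $m$, let $\rho$ be a Weyl vector of $L(2)$, and let $N$ be an even lattice. Then $V_L^{\hat g}\cong V_N$ if and only if $g\in W(L)$ and $N\cong\{y\in L\mid(y,\rho)\in m\Z\}$.
\end{thm}
\begin{proof}
If $V_L^{\hat g}\cong V_N$, then $\rk(g)=n$ by Lemma \ref{Llift} (2), so $g\in W(L)$. Since $V_N$ determines $N$, it suffices to show that $\hat g$ is conjugate to $\sigma_{\rho/m}$ whenever $g\in W(L)$.

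In this case $\g$ is semisimple and $\hat g\in G$. Take a regular $x\in\h$ with $gx=\zeta_mx$. Every homogeneous invariant polynomial of degree not divisible by $m$ vanishes at $x$. Hence the conjugate of $x$ in the Kostant section is a $\zeta_m$-eigenvector of $\sigma_{\rho/m}$. So some $G$-conjugate of $\sigma_{\rho/m}$ agrees with $\hat g$ on $x$. The centralizer of $x$ in $G$ is $T$, so this conjugate is a lift of $g$. Now apply Lemma \ref{Llift} (1).
\end{proof}

\end{document}
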